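\documentclass[a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Sup}[1]{\textup{\textsc{Support}}$(#1)$}

\title{Supports of Overlapping Clusterings in Minor-Closed Classes:\\ Ladders Are the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We show that ladders mark the limit of efficient support computation
  in minor-closed graph classes. If a proper minor-closed class contains
  all ladders, then it is NP-complete to decide whether an overlapping
  clustered graph has a support in the class. This holds for a constant
  number of clusters, and also for edgeless graphs whose clusters form a
  constant number of partitions. If the class excludes a ladder, then it
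  is contained in a proper minor-closed class for which the problem can
  be solved in polynomial time for arbitrary clusterings. Our reduction
  also shows that c-planarity is NP-complete for a constant number of
  overlapping clusters.
\end{abstract}

\section{Introduction}\label{SEC:introduction}

Let $G=(V,E)$ be a graph and let $\mathcal C$ be a set of subsets of
$V$, called \emph{clusters}, that may overlap arbitrarily. A
\emph{support} of the \emph{clustered graph} $(G,\mathcal C)$ is a graph
$G^+=(V,E^+)$ with $E\subseteq E^+$ in which every cluster induces a
connected subgraph. For a graph class $\mathcal G$, the problem
\Sup{\mathcal G} asks whether a given clustered graph has a support in
$\mathcal G$. An edge has the same effect as a cluster of size two, so
this is also the support problem for hypergraphs.

Supports underlie the clustered planarity of overlapping clusterings,
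which goes back to Didimo et al.~\cite{didimo}. Athenst\"adt and
Cornelsen~\cite{ac} call a clustered graph c-planar if it has a plane
support in which no cluster encloses a foreign vertex. They test this in
polynomial time if all clusters are already connected in $G$. For
clusters that are pairwise nested or disjoint, connectivity is not
needed, as shown by Fulek and T\'oth~\cite{ft}; see also~\cite{bfr}. In
general, planar supports are NP-hard to find~\cite{jp}, even for the
union of two partitions~\cite{ahn} and even for clusters of size
three~\cite{devine}. This raises the question for which classes of graphs
supports can be found efficiently.

The question has been studied class by class. There are polynomial-time
algorithms for paths, cycles and trees (see~\cite{buchin}) and for
cacti~\cite{brandes}. Buchin et al.~\cite{buchin} proved hardness for
2-outerplanar supports. In combinatorial auctions, supports are known as
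item graphs. Conitzer et al.~\cite{conitzer} asked whether item graphs
of bounded treewidth can be constructed efficiently, and Gottlob and
Greco~\cite{gg} proved hardness for treewidth three. These papers leave
the outerplanar case and the case of treewidth two open.

A second way to look for tractable cases is to bound the number of
clusters. If $E=\emptyset$, then van Bevern et
al.~\cite[Theorem~7.1]{separators} obtain polynomial time for every fixed
number of clusters and every class that is closed under adding vertices
of degree one.

We determine how far tractability extends among all minor-closed classes.
The obstruction is the \emph{ladder}, i.e., the $2\times n$ grid, and
bounding the number of clusters does not remove it once $G$ has edges.

\textbf{Contribution:}
In Sect.~\ref{SEC:algorithm} we compute supports of bounded 2-treedepth
in polynomial time. By a theorem of Huynh et al.~\cite{ladder}, every
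minor-closed class that excludes a ladder has bounded 2-treedepth. In
Sect.~\ref{SEC:words} and~\ref{SEC:tiles} we develop a reduction that
uses only a constant number of clusters. In Sect.~\ref{SEC:main} we apply
it to \emph{every} proper minor-closed class that contains all ladders.
This covers pathwidth and treewidth at most $k$ for each $k\ge2$,
$k$-outerplanar graphs for each $k\ge1$, and each fixed surface, always
with a bounded number of clusters or partitions. Together, the two results
show that, unless $\mathrm P=\mathrm{NP}$, a minor-closed class lies in a
proper minor-closed class with a tractable support problem if and only if
it excludes a ladder.

The bound on the number of clusters depends on the class, and we do not
optimize it. We also do not classify the individual classes that exclude
a ladder. Some of them are NP-complete (Remark~\ref{REM:subclass}), so
passing to a larger class is necessary.

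\section{Preliminaries}\label{SEC:preliminaries}

All graphs are finite and simple. A vertex set is \emph{connected} if it
induces a connected subgraph. Empty clusters impose no condition. Two
disjoint vertex sets \emph{touch} if an edge joins them. A \emph{block}
is a maximal connected subgraph without a cut vertex; it may be a single
vertex or an edge. As in~\cite{ac}, a clustered graph is \emph{c-planar}
if it has a support $G^+$ with a planar embedding in which, for each
cluster $C$, all vertices of $V\setminus C$ lie in the outer face of
$G^+[C]$.

\subsection{Minor-Closed Classes}

A graph has a $K_t$-minor if and only if it contains $t$ disjoint,
nonempty, connected and pairwise touching vertex sets, called
\emph{branch sets}. A minor-closed class is \emph{proper} if it does not
contain all graphs, or equivalently, if it misses some complete graph.
Membership in a fixed minor-closed class $\mathcal G$ can be tested in
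polynomial time~\cite{rs13,rs20}. Hence, \Sup{\mathcal G} is in NP. By a
theorem of Mader~\cite{mader}, there is for each $t$ a constant
$\gamma_t$ such that every graph without a $K_t$-minor has average degree
at most $\gamma_t$.

\subsection{Ladders and 2-Treedepth}

Let $\mathcal D_0$ contain only the graph without vertices. For $k\ge1$,
let $\mathcal D_k$ consist of the graphs in which every block $B$ has a
vertex $u$ with $B-u\in\mathcal D_{k-1}$. The \emph{2-treedepth} of a
graph $F$ is the least $k$ with $F\in\mathcal D_k$. E.g., $\mathcal D_2$
is the class of forests, and $\mathcal D_3$ contains all cacti.

The class $\mathcal D_k$ is minor-closed by induction on $k$. Indeed, a
block $B'$ of a minor of $F\in\mathcal D_k$ is a minor of a block $B$ of
$F$. Let $B-u\in\mathcal D_{k-1}$, and delete from $B'$ the vertex whose
branch set contains $u$, or any vertex if there is none. This leaves a
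minor of $B-u$. The class is proper since $K_{k+1}\notin\mathcal D_k$.
The following properties are now immediate.
\begin{itemize}
\item[(D1)] The union of two graphs of $\mathcal D_k$ that share at most
  one vertex is in $\mathcal D_k$.
\item[(D2)] If $F-u\in\mathcal D_{k-1}$ for some vertex $u$, then
  $F\in\mathcal D_k$.
\end{itemize}

Huynh et al.~\cite[Theorem~1]{ladder} proved that the graphs without a
fixed ladder as a minor can be colored with a bounded number $k$ of
colors such that, in every connected subgraph without a cut vertex, some
color appears exactly once. Deleting such a uniquely colored vertex from
a block leaves at most $k-1$ colors. So their theorem yields the
following.

\begin{lemma}[\cite{ladder}]\label{LEMMA:ladder}
  Every minor-closed class that excludes a ladder is contained in
  $\mathcal D_k$ for some $k$.
\end{lemma}

\subsection{Satisfiability with a Gap}

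A \emph{formula} is a conjunction of clauses, each with three literals of
distinct variables, in which each variable occurs exactly five times. We
use the PCP theorem in the form given by
Feige~\cite[Proposition~2.1.2]{feige}: There is a constant $\delta>0$
such that it is NP-hard to distinguish satisfiable formulas from those in
which every assignment violates at least a $\delta$-fraction of the
clauses. We call the latter formulas \emph{far}.

\section{Supports of Bounded 2-Treedepth}\label{SEC:algorithm}

This section gives a polynomial-time algorithm for \Sup{\mathcal D_k}. We
regard the edges of $G$ as clusters and write $H=(V,\mathcal C)$ for the
resulting hypergraph. For $Z\subseteq V$ and $u\in V$ let
\[
  H|Z=(Z,\{C\cap Z;\;C\in\mathcal C\}),\qquad
  H\ominus u=(V\setminus\{u\},\{C\in\mathcal C;\;u\notin C\}).
\]
Let $H/Z$ result from $H$ by identifying all vertices of $Z$. If $F$ is a
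support of $H$, then $F-u$ is a support of $H\ominus u$. Conversely, a
support of $H\ominus u$ becomes a support of $H$ if we add $u$ and join
it to all other vertices.

A set $Z$ is \emph{guarded} by $a\in Z$ if every cluster that meets both
$Z$ and $V\setminus Z$ contains $a$. In this case
$Z'=(V\setminus Z)\cup\{a\}$ is also guarded by $a$. If we call the
identified vertex $a$, then $H/Z$ has the same supports as $H|Z'$, and
$H/Z'$ has the same supports as $H|Z$.

We want to split $H$ into $H|Z$ and $H|Z'$, as Brandes et
al.~\cite{brandes} do for cacti. This step needs a justification. For
planar supports, it is not even safe to discard one of two vertices that
lie in the same clusters~\cite{twins}.

\begin{lemma}\label{LEMMA:guard}
  If $H$ has a support in $\mathcal D_k$ and $Z$ is guarded, then $H/Z$
  has a support in $\mathcal D_k$.
\end{lemma}

\begin{proof}
  We use induction on $|V|$, for all $k$ simultaneously. Let $Z$ be
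  guarded by $a$ and let $F\in\mathcal D_k$ be a support of $H$. The
  claim is trivial unless $2\le|Z|<|V|$. In particular, we may assume
  that $|V|\ge3$.

  \emph{Assume first that $F$ is 2-connected.} Let
  $F-u\in\mathcal D_{k-1}$. If $u\in Z$, identify the vertices of $Z$ in
  $F$. This gives a support of $H/Z$. Deleting the identified vertex
  leaves a subgraph of $F-u$, so this support is in $\mathcal D_k$
  by~(D2). If $u\notin Z$, then $Z$ is guarded in $H\ominus u$. By
  induction, $(H\ominus u)/Z=(H/Z)\ominus u$ has a support in
  $\mathcal D_{k-1}$. We join $u$ to all its vertices and apply~(D2).

  \emph{Assume now that $F$ is not 2-connected.} Then $F-c$ is
  disconnected for some vertex $c$. So there are proper subsets $V_1,V_2$
  of $V$ with $V_1\cup V_2=V$ and $V_1\cap V_2=\{c\}$ such that each edge
  of $F$ lies in one of them. The graph $F[V_i]$ is a support of
  $H_i=H|V_i$, and every cluster that meets both $V_1$ and $V_2$ contains
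  $c$. We may assume that $a\in V_1$. Set
  \[
    Z_1=Z\cap V_1,\qquad Z_2=(Z\cap V_2)\cup\{c\}.
  \]
  Consider a cluster $C\not\subseteq Z$. If $C$ meets $Z$, then
  $a\in C$. If $C$ meets $Z\cap V_2$, then it thus meets both $V_1$ and
  $V_2$. Hence, $c\in C$ whenever $C$ meets $Z_2$. It follows that $Z_1$
  is guarded by $a$ in $H_1$ and that $Z_2$ is guarded by $c$ in $H_2$.

  By induction, $H_1/Z_1$ and $H_2/Z_2$ have supports in $\mathcal D_k$.
  We glue them at the images of $c$ and let the image of $Z_1$ represent
  $Z$. By~(D1), this gives a graph of $\mathcal D_k$ on the vertices of
  $H/Z$. By the previous paragraph, the image of a cluster
  $C\not\subseteq Z$ in $H/Z$ is the union of the images of $C\cap V_1$
  and $C\cap V_2$. Each of the two is connected, and if both are
  nonempty, then both contain the image of $c$. Finally, the image of a
  cluster $C\subseteq Z$ has at most one vertex. So we have a support of
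  $H/Z$.
\end{proof}

\begin{theorem}\label{THM:algorithm}
  It can be tested in time $(2|V|)^k\cdot(|V|+|\mathcal C|)^{\mathcal O(1)}$
  whether a clustered graph has a support in $\mathcal D_k$. If so, one
  can be constructed within the same time.
\end{theorem}

\begin{proof}
  Instances with $k=0$ or $|V|\le2$ are solved directly. Otherwise, we
  look for a guarded set $Z$ with $2\le|Z|<|V|$. There is one guarded by
  $a$ if and only if the hypergraph $H\ominus a$ is disconnected, so this
  takes polynomial time.

  If $Z$ exists, then $H$ has a support in $\mathcal D_k$ if and only if
  both $H|Z$ and $H|Z'$ have one. Necessity is Lemma~\ref{LEMMA:guard},
  and for sufficiency we glue the two supports at $a$. If $Z$ does not
  exist, then every support of $H$ is 2-connected. Hence, $H$ has a
  support in $\mathcal D_k$ if and only if some $H\ominus u$ has a
  support in $\mathcal D_{k-1}$. We try all $u$.

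  Exhaustive splitting yields pieces with $n_1,n_2,\ldots\ge2$ vertices,
  where $\sum_i(n_i-1)=|V|-1$. Thus, there are fewer than $|V|$ splits
  and at most $\sum_i n_i\le2|V|$ recursive calls with parameter $k-1$.
\end{proof}

Tractability is not inherited by subclasses, as the following example
shows.

\begin{remark}\label{REM:subclass}
  Let $\mathcal G$ be the class of graphs that have neither a $K_4$-minor
  nor a path on 24 vertices. Then $\mathcal G$ is minor-closed and
  excludes a ladder, but \Sup{\mathcal G} is NP-complete.
\end{remark}

\begin{proof}
  Satisfiability is NP-complete if each clause has only positive or only
  negative literals~\cite{gj}. Take a triangle $a,h_0,h_1$ and join each
  variable to $a$. For a clause $c$ with variable set $X_c$, add a path
  $h,u_c,u_c'$, where $h=h_1$ if $c$ is positive and $h=h_0$ otherwise.
  For each $u\in U_c=\{u_c,u_c'\}$, add the clusters $X_c\cup\{u,a\}$ and
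  $X_c\cup\{u,h_0,h_1\}$.

  Given a satisfying assignment, join each variable of value $i$ to
  $h_i$, and join both vertices of $U_c$ to one variable that satisfies
  $c$. This support is a 2-tree. After deleting $a,h_0,h_1$, each path has
  at most five vertices. So each path of the support has at most 23.

  Conversely, consider a support without a $K_4$-minor. Each $U_c$
  touches $X_c$, since otherwise $\{a\},\{h_0,h_1\},\{u_c\},\{u_c'\}$
  would be branch sets of a $K_4$. No variable $x$ has neighbors in both
  $U_c$ and $U_{c'}$ for a positive $c$ and a negative $c'$, since
  otherwise $\{a\},\{h_0\},\{h_1\},\{x\}\cup U_c\cup U_{c'}$ would be.
  So we satisfy all clauses by making exactly those variables true that
  have a neighbor in some $U_c$ with $c$ positive.
\end{proof}

\section{Word Systems over a Fixed Alphabet}\label{SEC:words}

We now turn to hardness. A constant number of clusters distinguishes only
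a constant number of vertex types. We therefore store information in the
order of the types along paths of $G$.

A \emph{word system} over an alphabet $\Sigma$ consists of a word, called
the \emph{text}, and a family of further words, called \emph{patches}. It
is \emph{solvable} if the patches can be concatenated in some order such
that the text is a (not necessarily contiguous) subsequence of the
result. We view the words as disjoint paths whose vertices, the
\emph{positions}, are labeled with letters. A \emph{completion} is a
graph on the positions that contains these paths. A position of the text
is \emph{lonely} in a completion if none of its neighbors, in the text or
in a patch, carries the same letter. A word system with $N$ positions in
total is \emph{$(t,\eta)$-blocked} if every completion without a
$K_t$-minor has at least $\eta N$ lonely positions.

\subsection{Encoding a Formula}

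We first allow a large alphabet. The gadget is of the usual kind for
covering points by a choice among intervals, cf.~\cite{arkin}.

\begin{lemma}\label{LEMMA:formula}
  Let $t\ge2$ and $\varepsilon=\delta/(40t^2)$. A formula $\varphi$ can
  be transformed in polynomial time into a word system that is solvable
  if $\varphi$ is satisfiable and $(t,\varepsilon)$-blocked if $\varphi$
  is far.
\end{lemma}

\begin{proof}
  Introduce a letter for each variable $x$, for each clause $c$, and for
  each occurrence $(\ell,c)$ of a literal $\ell$ in a clause $c$. Let the
  word $U_\ell$ list the occurrences of $\ell$, let $U$ be the
  concatenation of all $U_\ell$, and let the word $W$ list all variables
  and clauses. The \emph{patch of a literal} $\ell$ of $x$ is $U_\ell$
  followed by $x$. The \emph{patch of an occurrence} $(\ell,c)$ is the
  letter $(\ell,c)$ followed by $c$.

  For each pair $1\le i<j\le t$ take a copy of all this on its own set of
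  letters, with words $U^{ij}$ and $W^{ij}$. Let $T_i$ be a concatenation
  of the words $U^{ij}$, $j>i$, and $W^{ji}$, $j<i$. The text is
  $T_1\cdots T_t$. It contains each letter exactly once. If $\varphi$ has
  $m$ clauses, and thus $3m/5$ variables, then each copy has
  $13m+9m/5$ positions. Hence, $N\le8t^2m$.

  \emph{Assume first that $\varphi$ has a satisfying assignment.} In each
  copy we take $U_\ell$ from the patch of $\ell$ if $\ell$ is true. If
  $\ell$ is false, we take each letter $(\ell,c)$ from the patch of that
  occurrence. We take a variable from the patch of its false literal, and
  a clause $c$ from the patch of an occurrence $(\ell,c)$ with $\ell$
  true. This cuts the text into consecutive pieces that are subwords of
  distinct patches. We order these patches accordingly and append the
  unused ones.

  \emph{Assume now that $\varphi$ is far,} and consider a completion
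  without a $K_t$-minor. Suppose that, for all $i<j$, some patch of copy
  $ij$ touches both $T_i$ and $T_j$. Adding this patch to $T_i$ for all
  $i<j$ would give branch sets of a $K_t$. So there is a copy $ij$ in
  which no patch touches both $T_i$ and $T_j$. We work in this copy.

  If the text position of a variable is not lonely, then it has a
  neighbor in the patch of one of its literals. We choose such a literal
  and make it false. The other variables are set arbitrarily. Let $c$ be
  a clause such that none of the text positions of $c$, of its three
  occurrences, and of its three variables is lonely. Then the patch of
  some occurrence $(\ell,c)$ touches $T_j$, and hence does not touch
  $T_i$. The letter $(\ell,c)$ appears in only one other patch, namely
  that of $\ell$. So the patch of $\ell$ touches $T_i$ and does not touch
  $T_j$. Therefore, the literal that we made false is the negation of
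  $\ell$, and $c$ is satisfied.

  A lonely position excludes at most five clauses from this argument.
  Thus, there are at least $\delta m/5\ge\varepsilon N$ lonely positions.
\end{proof}

\subsection{Shrinking the Alphabet}

We replace letters by graphs of low-degree polynomials, as in the designs
of Nisan and Wigderson~\cite{nw}, and repeat this in the manner of
concatenated codes~\cite{forney}. Since any two such graphs share few
points, imitating one of them requires many others. The sparsity of
minor-free graphs makes this rare.

\begin{lemma}\label{LEMMA:shrink}
  Let $p\ge4$ be a power of two. A word system $S$ with $N$ positions and
  at most $p^4$ letters can be transformed, in time polynomial in $N$ and
  $p$, into a word system $S'$ with $pN$ positions over an alphabet of
  size $p^2$ such that
  \begin{enumerate}
  \item if $S$ is solvable, then $S'$ is solvable, and
  \item if $S$ is $(t,\eta)$-blocked, then $S'$ is
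    $(t,\eta-3\gamma_t/p)$-blocked.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $z_1,\dots,z_p$ be the elements of the field of order $p$. Identify
  the letters of $S$ with distinct polynomials of degree at most three
  over this field. Replace each position with letter $f$ by its
  \emph{code word} $(z_1,f(z_1))\cdots(z_p,f(z_p))$. This preserves
  solvability. The letters within a code word are distinct, and the code
  words of two distinct polynomials share at most three letters.

  Let $F'$ be a completion of $S'$ without a $K_t$-minor. Contracting all
  code words gives a completion $F$ of $S$ without a $K_t$-minor. Let $v$
  be lonely in $F$. If a position in the code word of $v$ is not lonely
  in $F'$, then its letter also appears in the code word of a neighbor of
  $v$ in $F$. All these neighbors have polynomials different from that of
  $v$. So the code word of $v$ contains at least $p-3\deg_F(v)$ lonely
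  positions. The degrees in $F$ sum to at most $\gamma_tN$. Summing over
  all lonely $v$, we find at least $p\eta N-3\gamma_tN$ lonely positions
  in $F'$.
\end{proof}

\begin{theorem}\label{THM:words}
  For each $t\ge2$ there are a finite alphabet $\Sigma$ and a
  polynomial-time algorithm that transforms a formula $\varphi$ into a
  word system over $\Sigma$ such that
  \begin{enumerate}
  \item if $\varphi$ is satisfiable, then the system is solvable, and
  \item if $\varphi$ is far, then every completion has a $K_t$-minor or a
    lonely position.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Start with the system of Lemma~\ref{LEMMA:formula}. It has $N$
  positions and at most $N$ letters. Fix a power of two $p_0\ge4$ with
  $p_0>6\gamma_t/\varepsilon$, and let $p_{i+1}=p_i^2$. Let $r\ge0$ be
  minimum with $p_r^4\ge N$. Apply Lemma~\ref{LEMMA:shrink} with
  $p=p_r,p_{r-1},\dots,p_0$ in this order. This is possible since
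  $p_i^2=p_{i-1}^4$. The final alphabet has size $p_0^2$, which depends
  only on $t$. The number of positions grows by the factor
  $p_0\cdots p_r<p_r^2\le\max\{p_0^2,N\}$. Finally,
  $\sum_i3\gamma_t/p_i\le6\gamma_t/p_0<\varepsilon$. So if $\varphi$ is
  far, then the result is $(t,\eta)$-blocked for some $\eta>0$.
\end{proof}

\section{Few Clusters on Ladders of Cliques}\label{SEC:tiles}

If $G$ has no $K_t$-minor and there are $d$ clusters, then adding one
spanning star per cluster gives a support without a $K_{t+d}$-minor. So
few clusters cannot force minors that are much larger than those of $G$.
Instead, we will start from a structure that just fits into the given
class and force it to grow by one step.

\subsection{Tiles}

A \emph{$q$-tile} is a complete graph on $q\ge1$ vertices with a
designated \emph{entry} and a designated \emph{exit}, which may coincide.
Up to isomorphism, there are at most two $q$-tiles. To \emph{chain} a
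sequence of tiles means to join the exit of each tile to the entry of the
next one. For a tile $Q$, the graph $L_Q(n)$ consists of a path
$x_1,\dots,x_n$ and a chain of $n$ copies $Q_1,\dots,Q_n$ of $Q$, where
$x_i$ is joined to all vertices of $Q_i$. If $Q$ is the 1-tile, then
$L_Q(n)$ is the ladder.

\begin{lemma}\label{LEMMA:chain}
  Let $Y_1,\dots,Y_{2n},B_1,\dots,B_{2n}$ be disjoint connected vertex
  sets of a graph $F$ such that $Y_s$ touches $Y_{s+1}$ and $B_s$ touches
  $B_{s+1}$ for all $s<2n$. Assume that each $B_s$ contains branch sets
  of a $K_q$ that all touch $Y_s$. Then $L_Q(n)$ is a minor of $F$ for
  some $q$-tile $Q$.
\end{lemma}

\begin{proof}
  Since $B_s$ is connected, its branch sets can be extended to a
  partition of $B_s$ into connected sets. Contract them to obtain a
  clique $Q_s$, and contract $Y_s$ to a vertex $x_s$. Choose one edge
  between $Q_s$ and $Q_{s+1}$, and let its ends be the exit of $Q_s$ and
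  the entry of $Q_{s+1}$. Choose the first entry and the last exit
  arbitrarily. Among the $2n$ tiles, select $n$ isomorphic ones. If
  $s<s'$ are successive selected indices, contract
  $x_{s+1},\dots,x_{s'-1}$ into $x_s$, and contract
  $Q_{s+1},\dots,Q_{s'-1}$ into the exit of $Q_s$. The resulting graph
  contains $L_Q(n)$, where $Q$ is the selected tile.
\end{proof}

\subsection{Modeling Words by Clusters}

Fix a $q$-tile $Q$ and an integer $n\ge1$, and let $t=n(q+2)$. Given a
formula $\varphi$, let $w_1\cdots w_m$ be the text of the word system
over $\Sigma$ from Theorem~\ref{THM:words}.

\subsubsection{The Graph of a Segment}
Let $P$ be a chain of two copies of $Q$. For $i=1,\dots,m$ let $P_i$ be a
copy of $P$, with tiles $Q_i'$ and $Q_i''$. Take further vertices
$b_0,\dots,b_m$, regard them as 1-tiles, and chain the sequence
\[
  b_0,\;Q_1',\;Q_1'',\;b_1,\;Q_2',\;Q_2'',\;b_2,\;\dots,\;Q_m',\;Q_m'',\;b_m.
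\]
Let $B$ be the vertex set of this chain. Add the patches as disjoint
paths, and let $Y$ be the set of their vertices. We identify the $P_i$
and their tiles with their vertex sets.

\subsubsection{The Clusters of a Segment}
For $\sigma\in\Sigma$ let $Y(\sigma)$ be the set of vertices of $Y$ with
letter $\sigma$. Let $B(\sigma)$ be obtained from $B$ by removing all
$P_i$ with $w_i=\sigma$. For a vertex $v$ of $P$, let $R(\sigma,v)$
consist of the copies of $v$ in these removed sets $P_i$. The clusters
are $Y$, $Y\cup\{b_0\}$, and, for all $\sigma$ and $v$,
\[
  C_1(\sigma,v)=R(\sigma,v)\cup Y,\qquad
  C_2(\sigma,v)=R(\sigma,v)\cup Y(\sigma)\cup B(\sigma).
\]

\subsubsection{Joining the Segments}
Take $2n$ disjoint segments, with sets $Y_s$ and $B_s$ for
$s=1,\dots,2n$. For $s<2n$, join the vertex $b_m$ of segment $s$ to the
vertex $b_0$ of segment $s+1$, and add the cluster $Y_s\cup Y_{s+1}$. Let
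$(G,\mathcal C)$ be the result. It is computed in polynomial time. The
graph $G$ has maximum degree at most $q+1$, and
$|\mathcal C|\le2n(4q|\Sigma|+3)$. Neither bound depends on $\varphi$.

\begin{theorem}\label{THM:step}
  If $\varphi$ is satisfiable, then $(G,\mathcal C)$ has a support that
  is a minor of $L_Q(N)$ for some $N$. If $\varphi$ is far, then every
  support of $(G,\mathcal C)$ has $L_{Q^*}(n)$ as a minor for some
  $(q+1)$-tile $Q^*$.
\end{theorem}

\begin{proof}
  \textbf{Assume first that $\varphi$ is satisfiable.} In each segment,
  concatenate the patches to a path $y_1,\dots,y_M$ such that there are
  indices $j_1<\dots<j_m$ for which $y_{j_i}$ has letter $w_i$. Set
  $j_0=1$ and $j_{m+1}=M$. Join $y_{j_i}$ to all vertices of $P_i$ for
  $i=1,\dots,m$. Join $b_i$ to all $y_j$ with $j_i\le j\le j_{i+1}$ for
  $i=0,\dots,m$. Finally, join $y_M$ to the vertex $y_1$ of the next
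  segment. Let $G^+$ be the resulting graph.

  The clusters $Y$, $Y\cup\{b_0\}$, $Y_s\cup Y_{s+1}$ and
  $C_1(\sigma,v)$ are clearly connected in $G^+$. The cluster
  $C_2(\sigma,v)$ contains $b_0,\dots,b_m$. Within this cluster,
  $b_{i-1}$ is linked to $b_i$ through $P_i$ if $w_i\neq\sigma$, and
  through $y_{j_i}$ if $w_i=\sigma$. In the latter case, the copy of $v$
  in $P_i$ is adjacent to $y_{j_i}$. Every vertex of $Y(\sigma)$ is
  adjacent to some $b_i$. So $G^+$ is a support.

  Consider the pairs $(y,Z)$ of a patch vertex $y$ and a tile $Z$ of the
  chain, including the 1-tiles $b_i$, such that $y$ is joined to $Z$.
  List them from left to right over all segments. From one pair to the
  next, each coordinate either stays the same or moves to its successor.
  Each $Q_i'$ and each $Q_i''$ appears in exactly one pair. Let $N$ be
  the number of pairs, and assign the $h$-th pair to $(x_h,Q_h)$ in
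  $L_Q(N)$. Contract the vertices $x_h$ that belong to the same $y$, and
  contract all tiles that belong to the same $b_i$ to a single vertex.
  This yields $G^+$.

  \textbf{Assume now that $\varphi$ is far,} and let $G^+$ be any
  support. Since $L_{Q^*}(n)$ has $t$ vertices, we may assume that $G^+$
  has no $K_t$-minor. Consider one segment. In
  $G^+[Y\cup(B\setminus\{b_0\})]$, contract each set $P_i\cup\{b_i\}$ to
  a vertex with letter $w_i$. This gives a completion of the word system
  without a $K_t$-minor. By Theorem~\ref{THM:words}, some position $i$ is
  lonely. Let $\sigma=w_i$. Then $P_i$ touches neither $Y(\sigma)$ nor
  any other $P_j$ with $w_j=\sigma$.

  Let $u\in P_i$ be the copy of the vertex $v$ of $P$. Both
  $C_1(\sigma,v)$ and $C_2(\sigma,v)$ are connected, have more than one
  vertex, and meet $P_i$ only in $u$. So $u$ has a neighbor in each of
  them. By the choice of $i$, these neighbors are not in
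  $R(\sigma,v)\cup Y(\sigma)$. Hence, \emph{every vertex of $P_i$ has a
  neighbor in $Y$ and a neighbor in $B\setminus P_i$.}

  The set $B\setminus P_i$ is the union of the connected set $B^-$ before
  $P_i$ and the connected set $B^+$ after $P_i$. We distinguish two
  cases.
  \begin{enumerate}
  \item If $Q_i'$ does not touch $B^+$, then each vertex of $Q_i'$ has a
    neighbor in $B^-$. So $B^-$ and the $q$ vertices of $Q_i'$ are branch
    sets of a $K_{q+1}$.
  \item Otherwise $B^-\cup Q_i'\cup B^+$ is connected. This set and the
    $q$ vertices of $Q_i''$ are branch sets of a $K_{q+1}$.
  \end{enumerate}
  In both cases, the first branch set contains $b_0$, which has a
  neighbor in $Y$ because $Y\cup\{b_0\}$ is a cluster. So all $q+1$
  branch sets touch $Y$.

  This holds in every segment. The sets $B_s$ are connected and touch
  their successors by the edges of $G$. The sets $Y_s$ do so because of
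  the clusters $Y_s$ and $Y_s\cup Y_{s+1}$. Now Lemma~\ref{LEMMA:chain},
  applied with $q+1$, completes the proof.
\end{proof}

The construction also applies to c-planarity.

\begin{corollary}\label{COR:cplanar}
  There is a constant $d$ such that c-planarity is NP-complete for
  overlapping clustered graphs with at most $d$ clusters.
\end{corollary}

\begin{proof}
  An embedded support is a certificate. For hardness, let $n=1$ and let
  $Q$ be the 3-tile with distinct entry and exit. Call its third vertex
  the \emph{middle} vertex. If $\varphi$ is far, then every support has
  $L_{Q^*}(1)=K_5$ as a minor.

  If $\varphi$ is satisfiable, consider the support $G^+$ constructed
  above. Without the middle vertices, it consists of two paths and edges
  between them. Drawing the paths on two parallel lines gives a planar
  straight-line drawing with all vertices on the outer face. Insert each
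  middle vertex of $P_i$ into the triangular face formed by $y_{j_i}$ and
  the entry and exit of its tile. No cluster contains all three vertices
  of this face: a cluster with two vertices in $P_i$ is of the form
  $C_2(\sigma,v)$ with $\sigma\neq w_i$, and so it misses $y_{j_i}$.

  Thus, for each cluster $C$, a vertex outside $C$ either is on the outer
  face of $G^+$ or has a neighbor outside $C$ that is. In both cases it
  lies in the outer face of $G^+[C]$.
\end{proof}

\section{Supports in Arbitrary Minor-Closed Classes}\label{SEC:main}

It remains to choose the tile according to the class.

\begin{theorem}\label{THM:hard}
  Let $\mathcal G$ be a proper minor-closed class that contains all
  ladders. Then there is a constant $d$ such that \Sup{\mathcal G} is
  NP-complete under each of the following restrictions.
  \begin{enumerate}
  \item There are at most $d$ clusters, and $G$ has maximum degree at
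    most $d$.
  \item $G$ has no edges, and $\mathcal C$ is the union of at most $d$
    partitions of $V$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Call a tile $Q$ \emph{admissible} if $L_Q(N)\in\mathcal G$ for all $N$.
  The 1-tile is admissible. Since $\mathcal G$ misses a complete graph,
  there is a largest $q$ for which some $q$-tile $Q$ is admissible. There
  are only two $(q+1)$-tiles $Q^*$, and $L_{Q^*}(n)$ is a subgraph of
  $L_{Q^*}(n+1)$. So there is an $n$ such that
  $L_{Q^*}(n)\notin\mathcal G$ for both of them.

  Apply Theorem~\ref{THM:step} with this choice of $Q$ and $n$. If
  $\varphi$ is satisfiable, then $(G,\mathcal C)$ has a support in
  $\mathcal G$. If $\varphi$ is far, then it has none. This proves
  hardness under the first restriction.

  For the second one, split the edges of $G$ greedily into at most $2q+1$
  matchings. Extend each matching, and each of the constantly many
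  clusters, by singletons to a partition of $V$. The edgeless graph on
  $V$ with the union of these partitions has the same supports as
  $(G,\mathcal C)$.
\end{proof}

Ladders are outerplanar and have pathwidth at most two. So
Theorem~\ref{THM:hard} applies to all classes listed in our contribution.
It also applies to the $F$-minor-free graphs whenever $F$ is not a minor
of a ladder. We now combine it with the algorithm.

\begin{theorem}\label{THM:main}
  Assume that $\mathrm P\neq\mathrm{NP}$. For a minor-closed class
  $\mathcal G$, the following are equivalent.
  \begin{enumerate}
  \item $\mathcal G$ excludes a ladder.
  \item $\mathcal G$ is contained in a proper minor-closed class
    $\mathcal G'$ such that \Sup{\mathcal G'} can be solved in polynomial
    time.
  \item $\mathcal G$ is contained in a proper minor-closed class
    $\mathcal G'$ such that \Sup{\mathcal G'} can be solved in polynomial
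    time for every fixed number of clusters.
  \item $\mathcal G$ is contained in a proper minor-closed class
    $\mathcal G'$ such that \Sup{\mathcal G'} can be solved in polynomial
    time for $E=\emptyset$ and every fixed number of partitions.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\mathcal G$ excludes a ladder, then
  $\mathcal G\subseteq\mathcal D_k$ for some $k$ by
  Lemma~\ref{LEMMA:ladder}, and Theorem~\ref{THM:algorithm} gives
  Condition~2. Condition~2 implies Conditions~3 and~4. If $\mathcal G$
  contains all ladders, then so does every $\mathcal G'\supseteq\mathcal G$,
  and Theorem~\ref{THM:hard} rules out Conditions~3 and~4.
\end{proof}

Let $\pi$ be an unbounded graph parameter with values in the nonnegative
integers that does not increase under taking minors. Then each class
$\{F;\;\pi(F)\le k\}$ is proper and minor-closed. Applying
Theorem~\ref{THM:hard} and Lemma~\ref{LEMMA:ladder} to these classes
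shows that 2-treedepth is the most general such parameter for which
supports can be found efficiently.

\begin{corollary}
  Assume that $\mathrm P\neq\mathrm{NP}$. If the existence of a support
  $G^+$ with $\pi(G^+)\le k$ can be tested in polynomial time for every
  fixed $k$, then the 2-treedepth of every graph $F$ is bounded by a
  function of $\pi(F)$.
\end{corollary}

\end{document}
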